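# The Accuracy of Extended Self-Similarity in the Two-Dimensional Metal-Insulator Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extended self-similarity (ESS) has been observed numerically in the critical wavefunction of two-dimensional random Dirac fermions. We determine analytically how accurate it is. At weak disorder $\gamma$ we prove generalized ESS for all box sizes $r$, with explicit crossover functions and an error of exact order $\gamma^4$. This is the first of a hierarchy of relations with errors $O(\gamma^{2N})$. For every subcritical disorder, and a range of positive orders $q\neq1$, we find that the leading infra-red correction is a nonzero multiple of $r^{2-q\gamma^2}$. Hence no relation of ESS type among these orders is exact, and none accelerates the convergence of scaling exponents. For frozen negative orders, at any disorder, generalized ESS removes a divergent correction to the power law.

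## I. Introduction

Structure functions $S_q(r)$ of turbulent flows follow power laws $r^{\zeta(q)}$ over a limited range of scales. Benzi et al. [1] noticed that the relation

$$\ln S_q(r)=\frac{\zeta(q)}{\zeta(p)}\ln S_p(r)+\text{const}\tag{1.1}$$

survives well outside that range. The weaker form

$$S_q(r)=c_q\,f_1(r)^q f_2(r)^{\zeta(q)}\tag{1.2}$$

fits data better still [2]. These two forms of extended self-similarity are called ESS-I and ESS-II. Analytical accounts exist for a passive scalar [3] and for Burgers turbulence, where ESS depletes the subdominant terms [4].

Moriconi [5] found the phenomenon in simulations of random Dirac fermions in a periodic box. The figures of that paper display ESS-II at weak disorder for $q=3,6,9$, and ESS-I at strong disorder for $q=-3,-6$. It leaves open which form should hold when, and suggests that ESS will improve the evaluation of multifractal exponents. Moriconi, Pereira and Schulz [6] then observed ESS at the quantum Hall transition and asked for a theoretical foundation. To our knowledge none has been given for either model.

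The small-scale behavior of the Dirac model [7] is well understood. Its exponents were computed in [8], and the multifractal formalism for the underlying measure was proved in [9]. Logarithmic corrections in the frozen phase were predicted in [10], and the saturation of disorder-averaged exponents in [11]. Scaling exponents, however, do not decide whether ESS holds, since ESS concerns the corrections to scaling.

Our methods have several antecedents. Small-intermittency expansions of unnormalized lognormal measures appear in [12]. The normalized wavefunction was related to Liouville theory in [13], and probabilistic operator product expansions for that theory were developed in [14]. Our treatment of frozen orders rests on the freezing theorem of [15]. The closest result there is due to Wong [16], who obtained limit laws for positive powers of box masses of the critical measure.

In Sec. II we define the model and collect known tools. Sec. III proves ESS-II and its higher analogues at weak disorder. Sec. IV computes the leading infra-red correction, which limits what any form of ESS can achieve. Sec. V treats frozen negative orders, and Sec. VI summarizes the answers to the questions of [5].

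## II. The Random Dirac Wavefunction

On the unit torus $\mathbb T$, with zero total flux, the zero mode has density proportional to $e^{-2\phi}$. The field $\phi$ has weight $\exp[-(2g)^{-1}\int(\nabla\phi)^2]$ [5,8]. Put

$$-2\phi=\gamma X,\qquad \gamma=2/q_c,\qquad q_c=\sqrt{2\pi/g}.$$

Then $X$ has covariance

$$G(x)=\frac1{2\pi}\sum_{n\in\mathbb Z^2\setminus\{0\}}\frac{e^{2\pi i n\cdot x}}{|n|^2}=-\ln|x|+O(1),$$

where $|x|$ is the distance to the origin. The two simulations of [5] have $\gamma=0.2$ and $\gamma=2$.

We use a decomposition into scales of the kind studied in [17]. Let $k\ge0$ be smooth, radial, positive definite and supported in $|x|\le1/4$, with $k(0)=1$. Set $L(x)=\int_0^\infty k(e^sx)\,ds$. For $n\ne0$,

$$\hat G(n)-\hat L(n)=|n|^{-2}\int_{|n|}^\infty u\,\hat k(u)\,du ,$$

which is nonnegative and rapidly decreasing. Thus $G_0=G+\hat L(0)$ is the sum of $L$ and a smooth covariance. Adding a random constant to $X$ does not change the normalized density, so we may work with either $G$ or $G_0$.

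With covariance $G_0$ and $\rho\le1$, we can write $X=X_\rho+X^\rho$ with independent terms. The fine field $X^\rho$ has covariance $L(x/\rho)$, of range $\rho/4$. The coarse field $X_\rho$ has the smooth covariance $G_\rho=G_0-L(\cdot/\rho)$, and

$$G_\rho(x)=-\ln\max(|x|,\rho)+O(1),\qquad |\partial^\alpha G_\rho|\le C_\alpha\rho^{-|\alpha|}\quad(|\alpha|\ge1).\tag{2.1}$$

Near the origin, $G_0=-\ln|x|+g_0+O(|x|^2)$ and $L=-\ln|x|+g_1+O(|x|^2)$. Hence $G_\rho(0)=-\ln\rho+g_0-g_1$.

For $\gamma<2$, the continuum density is the Gaussian multiplicative chaos

$$M(dx)={:}e^{\gamma X(x)}{:}\,dx=\lim_{\rho\to0}e^{\gamma X_\rho(x)-\gamma^2G_\rho(0)/2}dx$$

[18]. At $\gamma=2$ a factor $\sqrt{\ln(1/\rho)}$ is inserted [19]. In both cases $M=e^{\gamma X_\rho-\gamma^2G_\rho(0)/2}M^\rho$, where $M^\rho$ is the chaos of the fine field.

For $\gamma>2$ we take for $M$ the atomic measure identified as the continuum limit in [15]. Given the critical chaos $M_c$, it is independently scattered, with $\mathbb E[e^{-sM(A)}\mid M_c]=\exp[-s^{2/\gamma}M_c(A)]$.

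Let $\mu=M/M(\mathbb T)$, and let $\Omega_r$ be the square of side $r$ centered at the origin. The disorder-averaged and single-sample structure functions are

$$S_q(r)=\mathbb E\,\mu(\Omega_r)^q,\qquad \Sigma_q(r)=\int_{\mathbb T}\mu(x+\Omega_r)^q\,dx .$$

The first is the definition adopted in [5], and the second is the continuum version of the quantity simulated there. Note that $S_1=\Sigma_1=r^2$. The parabolic exponent is

$$\zeta(q)=2q-\gamma^2\tbinom q2 .$$

We use four known facts [15,18–20].

(i) *Girsanov's formula.* If $Y$ is centered and jointly Gaussian with $X$, the weight $e^{Y-\mathbb EY^2/2}$ shifts $X(x)$ by $\mathbb E[X(x)Y]$. For $\gamma<2$ and covariance $G_0$, this gives
$$\mathbb E\int\Phi(y,M)\,M(dy)=\int\mathbb E\,\Phi\big(y,e^{\gamma^2G_0(\cdot-y)}M\big)\,dy .$$

(ii) *Kahane's inequality.* The mean of a convex function of a chaos mass increases when the covariance increases pointwise. By adding Gaussian constants, two covariances differing by $c+O(\delta)$ give $q$-th moments in the ratio $\exp[\gamma^2\binom q2(c+O(\delta))]$.

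(iii) *Moments.* For $\gamma\le2$, the mass of a square has a finite moment of real order $p$ exactly when $p<4/\gamma^2$. For $\gamma<2$ and $\alpha<Q=2/\gamma+\gamma/2$, the integral $\int|z|^{-\alpha\gamma}M(dz)$ is almost surely finite. It has moments of all orders $p<\min(4/\gamma^2,\,2(Q-\alpha)/\gamma)$.

(iv) *Freezing* [15]. Let $Y_r$ be the planar field with covariance $L(x)-L(x/r)$, and let $\beta>2$. The integral of $e^{\beta Y_r}$ over a square, divided by
$$\mathcal N_\beta(r)=r^{2-2\beta}(\ln 1/r)^{-3\beta/4},$$
converges in law to a positive finite variable as $r\to0$.

## III. Extended Self-Similarity at Weak Disorder

In this section $X$ has covariance $G$, and brackets denote spatial averages over $\Omega=\Omega_r$ or over $\mathbb T$. Define $\Xi=\langle X\rangle_\Omega$, $h(x)=\mathbb E[X(x)\Xi]$ and

$$V(r)=\mathbb E\,\Xi^2=\frac1{2\pi}\sum_{n\neq0}\frac{\chi(rn)^2}{|n|^2},\qquad \chi(\xi)=\prod_{i=1,2}\frac{\sin\pi\xi_i}{\pi\xi_i}.$$

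Since $\zeta$ is quadratic, ESS-II says that the $r$-dependence of $\ln S_q$ is quadratic in $q$. We therefore compare $\ln S_q$ with its interpolation polynomials, whose coefficients are

$$F_j(r)=\sum_{i=1}^j(-1)^{j-i}\tbinom ji\ln S_i(r).$$

**Theorem 1.** *Fix $K>0$ and an integer $N\ge2$. There is a bounded function $D_N(r)$ such that, for small $\gamma$, uniformly in $0<r\le1$ and $|q|\le Kq_c$,*

$$\ln S_q(r)=\sum_{j=1}^N\tbinom qjF_j(r)+\gamma^{2N}q(q-1)\cdots(q-N)\,D_N(r)+O\big(\gamma^{2N+2}(1+|q|)^{N+2}\big).\tag{3.1}$$

*In the same range,*

$$\ln S_q(r)=2q\ln r+\gamma^2\tbinom q2V(r)+O\big(\gamma^4(1+|q|)^3\big).\tag{3.2}$$

*Finally, $D_2=\tfrac12\big[\langle(h-V)^2\rangle_\Omega-\langle h^2\rangle_{\mathbb T}\big]$.*

Uniformity in $r$ is essential, because $\gamma^2\ln(1/r)$ need not be small. The proof has three steps.

*Step 1: Removal of the large logarithm.* On $\Omega$ put $X'=X-\Xi$ and $h'=h-V$. Comparing Wick normalizations gives

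$$M(\Omega)=r^2e^{\gamma\Xi-\gamma^2V/2}\,\big\langle e^{-\gamma^2h'}{:}e^{\gamma X'}{:}\big\rangle_\Omega .\tag{3.3}$$

Apply (i) with $Y=q\gamma\Xi$, and write $t=q\gamma^2$. We obtain the exact formula

$$S_q=r^{2q}e^{\gamma^2\binom q2V}\,\mathbb E\,e^{qH},\qquad H=\ln\mathcal A-\ln\mathcal Z,\tag{3.4}$$

where

$$\mathcal A=\big\langle e^{(t-\gamma^2)h'}{:}e^{\gamma X'}{:}\big\rangle_\Omega,\qquad \mathcal Z=\big\langle e^{th}{:}e^{\gamma X}{:}\big\rangle_{\mathbb T}.$$

Both have the form $\mathcal M=\langle e^{sf}{:}e^{\gamma Y}{:}\rangle$, with $\langle f\rangle=\langle Y\rangle=0$ and $|s|\le(2K+1)\gamma$.

Let $\mathcal K$ be the covariance of $Y$. We have $h=-\ln\max(|x|,r)+O(1)$, and the covariance of $X'$ is $\ln(r/|x-y|)+O(1)$. Hence in both cases $\langle e^{|f|}\rangle$ and the double average of $e^{|\mathcal K|}$ are bounded uniformly in $r$.

*Step 2: Moments of order $1/\gamma$.* Expand

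$$\mathcal M=\sum_{a,b\ge0}s^a\gamma^bc_{ab},\qquad c_{ab}=\frac{\langle f^a{:}Y^b{:}\rangle}{a!\,b!}.\tag{3.5}$$

Here $c_{00}=1$ and $c_{10}=c_{01}=0$. The Cauchy–Schwarz inequality and the exponential bounds of Step 1 give

$$\mathbb E\,c_{ab}^2\le C\,\frac{(2a)!\sqrt{(2b)!}}{a!^2\,b!}\le C\,4^a2^b .$$

Since $c_{ab}$ lies in the $b$-th Wiener chaos, hypercontractivity [21] gives $\|c_{ab}\|_p\le C2^a(2p)^{b/2}$ for $p\ge2$. So, for any fixed $K'$ and small $\gamma$,

$$\|\mathcal M-1\|_p\le Cp\gamma^2\quad\text{and}\quad\mathbb E\mathcal M^{p}\le e^{Cp^2\gamma^2}\le C'\qquad(2\le p\le K'/\gamma).\tag{3.6}$$

For negative moments we use Ehrhard's inequality, following Paouris and Valettas [22]. Condition $\mathcal M$ on finitely many Fourier modes of $X$. This preserves (3.6) and makes $\ln\mathcal M$ a convex function of a Gaussian vector.

Let $\mathsf F$ be the standard normal distribution function. By Ehrhard's inequality, $\psi(u)=\mathsf F^{-1}(\mathbb P(\ln\mathcal M\le u))$ is concave. Chebyshev's inequality gives $\psi(\delta)\ge1$ and $\psi(-\delta)\le-1$ for some $\delta=C\gamma^2$. Concavity then forces $\psi(u)\le u/\delta$ for $u\le-\delta$. With $\xi$ standard normal,

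$$\mathbb E\mathcal M^{-p}\le e^{p\delta}+\mathbb E\,e^{p\delta|\xi|}\le C\qquad(0\le p\le K'/\gamma).\tag{3.7}$$

Fatou's lemma removes the conditioning.

*Step 3: Counting powers.* By (3.6) and (3.7), $\mathbb Ee^{2|qH|}\le C$, and $\|qH\|_p=O(\gamma)$ for every fixed $p$. Taylor's formula therefore gives, for any fixed $\ell$,

$$\ln\mathbb E\,e^{qH}=\sum_{m=1}^{\ell}\frac{q^m}{m!}\kappa_m(H)+O(\gamma^{\ell+1}),$$

where $\kappa_m$ is the $m$-th cumulant.

The Taylor remainder of $\ln z$ at order $j$ is at most $|z-1|^{j+1}(1+1/z)$. Together with (3.5)–(3.7), this yields, in every $L^p$,

$$H=\sum_{2\le a+b\le\ell+1}t^a\gamma^bH_{ab}+O(\gamma^{\ell+2}).$$

The $H_{ab}$ do not depend on $q$ or $\gamma$, and their moments are bounded uniformly in $r$. Each is a sum of Wiener chaoses of orders $b,b-2,\dots$

Up to $O(\gamma^{\ell+1})$, then, $\ln\mathbb Ee^{qH}$ is a finite sum of terms

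$$\frac{q^{m+a}\gamma^{2a+b}}{m!}\,\kappa(H_{a_1b_1},\dots,H_{a_mb_m}),\qquad a=\sum a_i,\quad b=\sum b_i .\tag{3.8}$$

A joint cumulant of Wiener chaoses is a sum over connected pairings [21]. A connected graph on $m$ vertices has at least $m-1$ edges. Hence (3.8) vanishes unless $b$ is even and $b\ge2(m-1)$. Every surviving term is therefore a bounded function of $r$ times

$$q^j\gamma^{2n},\qquad 1\le j\le n+1 .$$

Since $a+b\ge2m$, the only candidate with $n\le1$ is $q\gamma^2\,\mathbb EH_{02}$, and $\mathbb EH_{02}=-\langle h'\rangle_\Omega=0$. As $\gamma^2|q|$ is bounded, (3.2) follows.

Now take $\ell=2N+1$ and subtract from (3.4) its interpolation polynomial at $q=0,\dots,N$. This has four effects:

- It removes the prefactor and all terms with $j\le N$.
- It turns $q^{N+1}$ into $q(q-1)\cdots(q-N)$. The coefficient with $j=N+1$, $n=N$ defines $D_N$.
- It leaves every other term of size $O(\gamma^{2N+2}(1+|q|)^{N+2})$.
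- It multiplies the remainder $O(\gamma^{\ell+1})$ by at most $C(1+|q|)^N$.

This proves (3.1). For $j=3$ and $n=2$, the constraint $a+b\ge2m$ leaves only $m=1$, $a=2$, $b=0$. Thus $D_2=H_{20}$, which is the stated expression. ∎

Equation (3.2) is ESS-II, with $c_q=1$ and the explicit crossover functions

$$f_1=r^2e^{2V(r)},\qquad f_2=e^{-V(r)} .$$

For orders comparable to $q_c$, the deviation from a power law is of order one. ESS-II absorbs it up to $O(1/q_c)$, and (3.1) absorbs it up to $O(q_c^{1-N})$.

For fixed distinct nonzero orders $n,p,q$, the residuals of the two forms of ESS are

$$\ln S_q-\frac{\zeta(q)}{\zeta(p)}\ln S_p=\frac{\gamma^2}2q(q-p)\,[V(r)+\ln r]+O(\gamma^4),$$

$$\ln S_q-\frac qn\ln S_n-\frac{q(q-n)}{p(p-n)}\Big[\ln S_p-\frac pn\ln S_n\Big]=\gamma^4q(q-n)(q-p)D_2(r)+O(\gamma^6).$$

Neither coefficient is constant in $r$. The term $\frac\pi2|x|^2$ in the expansion of $G$ gives $V+\ln r=\text{const}+\frac\pi6r^2+o(r^2)$.

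For $D_2$, scaling gives $\langle h'^2\rangle_\Omega=\text{const}+O(r^2)$. Also $\langle h^2\rangle_{\mathbb T}=\sum_{n\ne0}\chi(rn)^2/(4\pi^2|n|^4)$, with $1-\chi(\xi)^2=\pi^2|\xi|^2/3+O(|\xi|^4)$. Splitting the sum at $|n|=1/r$ gives

$$D_2(r)=\text{const}+\tfrac{\pi}{12}\,r^2\ln(1/r)+O(r^2).\tag{3.9}$$

So ESS-I fails at the same order $\gamma^2$ as the power law, while ESS-II first fails at order $\gamma^4$.

ESS-II also holds in a single sample, with one power of $\gamma$ fewer.

**Proposition.** *For fixed real $q$, the variables*
$$\gamma^{-3}\Big[\ln\Sigma_q-q\ln\Sigma_1-\tbinom q2(\ln\Sigma_2-2\ln\Sigma_1)\Big]$$
*are tight over $0<r\le1$ and small $\gamma$.*

*Proof.* Let a subscript $x$ denote translation to the box $x+\Omega$, and let $A$ be the last factor in (3.3). Then

$$\Sigma_q=r^{2q}M(\mathbb T)^{-q}e^{\gamma^2\binom q2V}\int{:}e^{q\gamma\Xi_x}{:}\,A_x^q\,dx .$$

Put $U=\frac12\langle{:}X'^2{:}\rangle_\Omega$. The weight ${:}e^{q\gamma\Xi}{:}$ turns $A$ into $\mathcal A$ and changes $U$ by $O(\gamma)$ in every $L^p$. By Step 2, replacing $A_x^q$ with $1+q\gamma^2U_x$ changes the integral by $O(\gamma^3)$ in $L^1$.

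The expansion (3.5), applied to the field $\Xi_x$, gives in $L^2$
$$\int{:}e^{q\gamma\Xi_x}{:}\,dx=1+\tfrac12q^2\gamma^2\int{:}\Xi_x^2{:}\,dx+O(\gamma^3).$$

It remains to treat $\Psi(z)=\int{:}e^{z\Xi_x}{:}\,U_x\,dx$, which is entire in $z$. By (i), $\mathbb E|\Psi(z)|^2$ is the double integral of $e^{|z|^2\mathbb E\Xi_x\Xi_y}$ times the mean of the polynomial $U_xU_y$, with $X$ shifted by $zh_x+\bar zh_y$. For $|z|\le1$ this shift has bounded oscillation on every box of side $r$. So $\|\Psi(z)\|_2\le C$ there, and Cauchy's estimate gives $\|\Psi(q\gamma)-\Psi(0)\|_2\le C\gamma$.

Taking logarithms, $\ln\Sigma_q$ equals a random quadratic polynomial in $q$ without constant term, plus $\gamma^3$ times a tight variable. The stated combination annihilates the polynomial. ∎

## IV. The Leading Infra-Red Correction

We now fix any $\gamma<2$, use the covariance $G_0$, and let $r\to0$. Call an order *admissible* if

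$$0<q<2/\gamma^2-1/2 .$$

This range is never empty. For $\gamma=0.2$ it is $0<q<49.5$.

Let $M_\square$ be the chaos with covariance $-\ln|x-y|$ on the planar unit square $\square$ centered at the origin, and let $\nu=M_\square/M_\square(\square)$. Define $m_q=\mathbb EM_\square(\square)^q$, $b_q=e^{g_0\gamma^2\binom q2}$, and

$$T_q=b_q\,\mathbb E\Big(\int_{\mathbb T}e^{q\gamma^2G_0}dM\Big)^{-q},$$

$$J_q=\int_{\mathbb R^2}\mathbb E\Big\{M_\square(\square)^q\Big[\int\frac{\nu(dx)}{|x-\eta|^{q\gamma^2}}-\Big(\int\frac{\nu(dx)}{|x-\eta|^{\gamma^2}}\Big)^{q}\Big]\Big\}\,d\eta .$$

**Theorem 2.** *For $0<\gamma<2$ and every admissible real $q$,*

$$S_q(r)=m_qT_q\,r^{\zeta(q)}+qJ_qT_{q+1}\,r^{\zeta(q+1)}+o\big(r^{\zeta(q+1)}\big).\tag{4.1}$$

*The constants $m_q,T_q,T_{q+1}$ are finite and positive. The constant $J_q$ is finite, positive for $q>1$ and negative for $q<1$.*

Write $\zeta=\zeta(q)$ and $t=q\gamma^2$, so that $\zeta(q+1)=\zeta+2-t$. Admissibility gives

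$$0<t<2,\qquad (q+1)\gamma<Q,\qquad 2q<4/\gamma^2-1 .$$

By (iii), $\hat M=e^{tG_0}M$ and $M'=e^{(t+\gamma^2)G_0}M$ are finite measures, and $m_q,T_q,T_{q+1}$ are finite and positive. For a weight $w$ on $\square$ put $m_q[w]=\mathbb E(\int w\,dM_\square)^q$. For $w_\eta(x)=|x-\eta|^{-\gamma^2}$, facts (ii), (iii) and translation invariance show that $m_{2q}[w_\eta]$ is bounded in $\eta$.

*Step 1: Decoupling the box from distant mass.* Let $\rho\le1/4$ and $\varepsilon=r/\rho\le1/2$. Let $\Phi\ge0$ depend only on the measure in $\{|z|\ge\rho\}$. Let $u$ be deterministic, with $\rho|\nabla u|+\rho^2|\nabla^2u|\le C$ on $\Omega_r$. We claim that

$$\mathbb E\Big[\Big(\int_{\Omega_r}w(x/r)e^{u}dM\Big)^q\Phi(M)\Big]=b_qm_q[w]\,e^{qu(0)}r^{\zeta}\Big\{\mathbb E\Phi(\hat M)+O(\varepsilon^j)\,\|\Phi(\hat M)\|_2\Big\},\tag{4.2}$$

with $j=1$ in general and $j=2$ when $w=1$.

Put $v=u+\gamma X_\rho$ and $\Lambda=\sup_{\Omega_r}(\rho|\nabla v|+\rho^2|\nabla^2v|)$. By (2.1), every exponential moment of $\Lambda$ is bounded uniformly in $\rho$. For any probability measure $\sigma$ on $\Omega_r$, Taylor's formula gives

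$$\Big(\int e^{v-v(0)}d\sigma\Big)^q=1+q\,\nabla v(0)\cdot\!\int x\,d\sigma+O(\varepsilon^2e^{C\Lambda}).$$

Take $\sigma$ proportional to $w(x/r)M^\rho(dx)$. The fine chaos in $\Omega_r$ is independent of $X_\rho$ and of $\Phi(M)$, so we may average over it first. The linear term is $O(\varepsilon\Lambda)$ in general. For $w=1$ it averages to zero, by the symmetry $x\to-x$.

After rescaling to $\square$, the fine covariance is $-\ln|x-y|-\ln\varepsilon+g_1+O(\varepsilon^2)$. So (ii) gives

$$\mathbb E\Big(\int_{\Omega_r} w(x/r)\,dM^\rho\Big)^q=r^{2q}m_q[w]\,e^{\gamma^2\binom q2(-\ln\varepsilon+g_1+O(\varepsilon^2))}.$$

Finally, remove the factor $e^{q\gamma X_\rho(0)-q\gamma^2G_\rho(0)/2}$ by (i). This produces $e^{\gamma^2\binom q2G_\rho(0)}$ and changes $\Lambda$ by a bounded amount. It also multiplies $M$ by $e^{tG_\rho}$, which equals $e^{tG_0}$ on $\{|z|\ge\rho\}$. Since $-\ln\varepsilon+g_1+G_\rho(0)=-\ln r+g_0$, the Cauchy–Schwarz inequality yields (4.2).

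*Step 2: An exact radial identity.* Any fixed circle has zero mass almost surely. Applying (i) to the circle about the origin through $y$ shows that, almost surely, all such circles have zero mass. With $\mathcal O=\{|z|>1/4\}$, we may therefore write

$$M(\mathbb T)^{-q}=M(\mathcal O)^{-q}-q\int_{|y|<1/4}M(|z|>|y|)^{-q-1}M(dy),$$

and likewise for $\hat M$.

Multiply the identity for $M$ by $M(\Omega_r)^q$, and the one for $\hat M$ by $b_qm_qr^\zeta$. Take expectations using (i), and subtract. The terms involving $\mathcal O$ cancel up to $O(r^{\zeta+2})$, by (4.2). We are left with

$$S_q(r)-m_qT_qr^\zeta=q\int_{|y|<1/4}\Delta_r(y)\,dy+O(r^{\zeta+2}),\tag{4.3}$$

where

$$\Delta_r(y)=b_qm_qr^\zeta e^{tG_0(y)}\,\mathbb E\big[Z_y(\hat M)^{-q-1}\big]-\mathbb E\big[A_y^q\,Z_y(M)^{-q-1}\big],$$

$$A_y=\int_{\Omega_r}e^{\gamma^2G_0(x-y)}M(dx),\qquad Z_y(M)=\int_{|z|>|y|}e^{\gamma^2G_0(z-y)}M(dz).$$

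*Step 3: Domination.* Both $Z_y(M)$ and $Z_y(\hat M)$ are at least $cM(\mathcal O)$, so their negative moments are uniformly bounded.

For $|y|\ge2r$, apply (4.2) with $\rho=|y|$, $w=1$ and $u=\gamma^2G_0(\cdot-y)$. It gives $|\Delta_r(y)|\le Cr^{\zeta+2}|y|^{-t-2}$.

For $y=r\eta$ with $\eta$ bounded, we have

$$A_y=(1+O(r^2))\,e^{\gamma^2g_0}r^{-\gamma^2}\int_{\Omega_r}w_\eta(x/r)\,M(dx).\tag{4.4}$$

Then (4.2) with $\rho=1/4$ gives $|\Delta_r(y)|\le Cr^\zeta|y|^{-t}$ for $|y|<2r$. Altogether,

$$r^{t-\zeta}|\Delta_r(r\eta)|\le C\min\big(|\eta|^{-t},|\eta|^{-t-2}\big).\tag{4.5}$$

The right side is integrable on $\mathbb R^2$, because $0<t<2$.

*Step 4: The pointwise limit.* Fix $\eta\ne0$ and put $y=r\eta$. We show that

$$r^{t-\zeta}\Delta_r(r\eta)\longrightarrow T_{q+1}\big(m_q|\eta|^{-t}-m_q[w_\eta]\big).\tag{4.6}$$

Let $\mathcal I(\rho)=\int_{|z|<2\rho}|z|^{-t-\gamma^2}M(dz)$. By (iii), $\mathcal I(\rho)\to0$ almost surely as $\rho\to0$.

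For $|z|>|y|$ we have $|z-y|\le2|z|$. By translation invariance, the part of $Z_y(\hat M)$ coming from $|z|\le\rho$ is stochastically bounded by $C\mathcal I(\rho)$. The rest converges to $M'(|z|>\rho)$. Hence $Z_y(\hat M)\to M'(\mathbb T)$ in probability. Since $b_qe^{tg_0}=b_{q+1}$, dominated convergence gives the first term of (4.6).

For the second term, split $Z_y(M)=Z^\rho+I^\rho$ into the contributions of $|z|>\rho$ and $|z|\le\rho$. For $\delta>0$,

$$(Z^\rho+\delta)^{-q-1}-\delta^{-q-1}\mathbf 1_{\{I^\rho>\delta\}}\le Z_y(M)^{-q-1}\le(Z^\rho)^{-q-1}.$$

For fixed $\rho$ and $\delta\ge0$, equations (4.2) and (4.4) give

$$r^{t-\zeta}\,\mathbb E\big[A_y^q(Z^\rho+\delta)^{-q-1}\big]\to b_{q+1}m_q[w_\eta]\,\mathbb E\big(M'(|z|>\rho)+\delta\big)^{-q-1}.$$

To control the indicator, decompose the field at scale $r$. Then

$$A_y\le Cr^{2-\gamma^2}e^{\gamma X_r(0)-\gamma^2G_r(0)/2}\,W,\qquad W=e^{\gamma r\sup_{\Omega_r}|\nabla X_r|}\;r^{-2}\!\int_{\Omega_r}w_\eta(x/r)\,dM^r .$$

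The two factors of $W$ are independent, so $\mathbb EW^{2q}\le C$.

Remove $e^{q\gamma X_r(0)}$ by (i). This changes $W$ by a bounded factor. It multiplies the integrand of $I^\rho$ by $e^{tG_r(z)}$, which is at most $C_\eta|z-y|^{-t}$ by (2.1). The Cauchy–Schwarz inequality now gives

$$r^{t-\zeta}\,\mathbb E\big[A_y^q\mathbf 1_{\{I^\rho>\delta\}}\big]\le C\,\mathbb P\big(C_\eta\mathcal I(\rho)>\delta\big)^{1/2}.$$

Letting $r\to0$, then $\rho\to0$, then $\delta\to0$ proves (4.6).

*Step 5: The amplitude.* By (4.3), (4.5) and (4.6), formula (4.1) holds with $J_q$ replaced by the convergent integral $\int(m_q|\eta|^{-t}-m_q[w_\eta])\,d\eta$.

The function $x\mapsto\int_{|\eta|<1}|\eta-x|^{-t}d\eta$ is even and smooth near the origin. By scaling, uniformly for $x\in\square$,

$$\int_{|\eta|<R}\big(|\eta|^{-t}-|\eta-x|^{-t}\big)d\eta=O(R^{-t})\longrightarrow0\qquad(R\to\infty).$$

We may thus replace $m_q|\eta|^{-t}$ by $\mathbb E[M_\square(\square)^q\int|x-\eta|^{-t}\nu(dx)]$, which gives $J_q$.

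By Jensen's inequality, the integrand of $J_q$ has the sign of $q-1$. The inequality is strict for $q\neq1$, because $\nu$ has full support. ∎

Taking logarithms in (4.1),

$$\ln S_q(r)=\ln(m_qT_q)+\zeta(q)\ln r+\big(a_q+o(1)\big)\,r^{2-q\gamma^2},\qquad a_q=\frac{qJ_qT_{q+1}}{m_qT_q},$$

with $a_q\ne0$ for $q\ne1$. Different orders have different correction exponents, so their corrections cannot cancel.

**Corollary.** *Let $q_1<\dots<q_n$ be admissible orders different from $1$, and let $\alpha_1,\dots,\alpha_n$ be real with $\alpha_n\ne0$. Then*

$$\sum_i\alpha_i\big[\ln S_{q_i}(r)-\zeta(q_i)\ln r\big]=\text{const}+\big(\alpha_na_{q_n}+o(1)\big)\,r^{2-q_n\gamma^2}.$$

ESS-I, ESS-II and all their linear generalizations are combinations of this kind. The order $1$ adds nothing, since $S_1=r^2$. None of these relations is therefore exact on any interval $0<r<r_0$.

An ESS slope measured between $r$ and $r/2$ has an error of exact order $r^{2-q_n\gamma^2}$. This is the error of a direct fit for the highest order involved. For the parameters of [5], with $q=3,6,9$, the correction exponents are $1.88$, $1.76$ and $1.64$.

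Equation (4.1) supplies a relation that does hold. If $q\ne1$ and both $q$ and $q+1$ are admissible, then

$$S_q(r)-m_qT_q\,r^{\zeta(q)}\sim\frac{qJ_q}{m_{q+1}}\,S_{q+1}(r).$$

The deviation of one structure function from its power law is proportional to the next structure function. The coefficient involves only the planar chaos in the box.

## V. Frozen Negative Orders

For $\gamma\le2$, $r<1$ and $q<-q_c^2$, the average $S_q(r)$ is infinite. To see this, take a small square $D$ at positive distance from $\Omega_r$, and $\rho$ small. Then $M^\rho(D)$ is independent of $X_\rho$ and $M(\Omega_r)$, and
$$M(\mathbb T)\ge M^\rho(D)\min_De^{\gamma X_\rho-\gamma^2G_\rho(0)/2}.$$
By (iii), $M^\rho(D)$ has no moment of order $|q|>4/\gamma^2$.

The strong-disorder data of [5], with $q_c=1$ and $q=-3,-6$, must therefore be understood in terms of $\Sigma_q$. Let

$$\bar\zeta(q)=2+q(a_\gamma+2\gamma),\qquad a_\gamma=\begin{cases}2+\gamma^2/2,&\gamma\le2,\\ 2\gamma,&\gamma\ge2.\end{cases}$$

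These are the frozen exponents of [8].

**Theorem 3.** *For every $\gamma>0$ and $q<-q_c$,*

$$\ln\Sigma_q(r)=\bar\zeta(q)\ln r+\tfrac34\gamma q\,\ln\ln(1/r)+O_{\mathbb P}(1),\tag{5.1}$$

*where the remainder is tight as $r\to0$.*

*Proof.* Put $\beta=\gamma|q|>2$, and write $U\lesssim U'$ if $U/U'$ is tight. Let $Y(x,v)$ be any continuous centered Gaussian field on $\mathbb T\times\square$ whose covariance is $-\ln\max(|x-x'|,r)+O(1)$, uniformly in $v,v'$. Then

$$\mathcal N_\beta\lesssim\iint e^{\beta Y}dx\,dv\lesssim\mathcal N_\beta .\tag{5.2}$$

Indeed, on each quarter of the torus this covariance differs from that in (iv) by a bounded amount. Add a Gaussian constant to either field, and apply (ii) to the function $z\mapsto e^{-sz/\mathcal N_\beta}$. The limits $s\to0$ and $s\to\infty$ transfer tightness from above and from below.

Let $\omega(x)$ be the oscillation of $X_r$ on $x+\Omega_r$. The decomposition at scale $r$ gives

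$$\mu(x+\Omega_r)=\Gamma\,r^{a_\gamma}\,W(x)\,e^{\gamma X_r(x)+\gamma\theta(x)\omega(x)},\qquad|\theta(x)|\le1,\tag{5.3}$$

where $\Gamma$ is a positive random constant that does not depend on $r$ or $x$.

For $\gamma\le2$, we have $W(x)=r^{-2}M^r(x+\Omega_r)$. For $\gamma>2$, $W(x)$ is the power $\gamma/2$ of the corresponding critical quantity, times an independent positive stable variable of index $2/\gamma$. In all cases $W(x)$ is independent of $X_r$, and for $r\le1/2$ its law does not depend on $x$ or $r$. It has all moments of order $p<p_0=\min(1,2/\gamma)$.

A smooth function $f$ on $\square$ has oscillation at most $4\sum_\alpha\int|\partial^\alpha f|$, where $\alpha$ runs over $(1,0),(0,1),(1,1)$. This follows by applying $\sup|g|\le\int|g|+\int|g'|$ in each variable to $f$ minus its mean. Jensen's inequality then gives, for $c\ge0$,

$$e^{c\omega(x)}\le\sum_{\alpha,\pm}\int_\square\exp\big[\pm12c\,r^{|\alpha|}\partial^\alpha X_r(x+rv)\big]\,dv .$$

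By (2.1), each field $-X_r(x)\pm(12c/\beta)\,r^{|\alpha|}\partial^\alpha X_r(x+rv)$ satisfies the hypothesis of (5.2). Conditioning on $X_r$ and using Markov's inequality, we obtain

$$\int W^pe^{-\beta X_r+c\omega}\,dx\lesssim\mathcal N_\beta\qquad(p<p_0,\ c\ge0).\tag{5.4}$$

With $p=q$ and $c=\beta$, equations (5.3) and (5.4) give $\Sigma_q\lesssim r^{qa_\gamma}\mathcal N_\beta$.

For the lower bound, choose $\lambda>0$ with $|q|\lambda<p_0$. Hölder's inequality gives

$$\Big(\int e^{-\beta X_r}\Big)^{1+\lambda}\le\Big(\int W^qe^{-\beta X_r-\beta\omega}\Big)^{\lambda}\int W^{|q|\lambda}e^{-\beta X_r+\beta\lambda\omega}.$$

The left side is $\gtrsim\mathcal N_\beta^{1+\lambda}$ by (5.2), and the last integral is $\lesssim\mathcal N_\beta$ by (5.4). Hence the middle integral is $\gtrsim\mathcal N_\beta$. By (5.3), $\Sigma_q\gtrsim r^{qa_\gamma}\mathcal N_\beta$. Taking logarithms gives (5.1). ∎

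The power law thus has a divergent correction. This correction is linear in $q$, so ESS-II holds up to tight factors, with $f_2=r$ and $f_1=(\ln1/r)^{3\gamma/4}$. In particular, for $p,q<-q_c$,

$$\ln(\Sigma_q/r^2)=\frac qp\,\ln(\Sigma_p/r^2)+O_{\mathbb P}(1).$$

ESS-I leaves the residual

$$\ln\Sigma_q-\frac{\bar\zeta(q)}{\bar\zeta(p)}\ln\Sigma_p=\frac{3\gamma(q-p)}{2\bar\zeta(p)}\,\ln\ln(1/r)+O_{\mathbb P}(1).$$

For $\gamma=2$, $q=-6$ and $p=-3$, the coefficient is $9/22$, against $-9$ for the power law in (5.1). This reduction by a factor of $22$ is consistent with the good ESS-I fit reported in [5], although the residual still diverges.

## VI. Conclusion

Table 1 collects the residuals obtained above.

| Regime | Power law | ESS-I | ESS-II |
|---|---|---|---|
| $S_q$, fixed orders, $\gamma\to0$, all $r$ | $\gamma^2$ | $\gamma^2$ | $\gamma^4$ |
| $S_q$, $\gamma<2$, admissible orders, $r\to0$ | $r^{2-q\gamma^2}$ | $r^{2-q\gamma^2}$ | $r^{2-q\gamma^2}$ |
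| $\Sigma_q$, orders below $-q_c$, $r\to0$ | $\ln\ln(1/r)$ | $\ln\ln(1/r)$ | tight |

**Table 1.** Size of the $r$-dependent residual in logarithmic variables. In the second row, $q$ is the highest order involved other than $1$.

These results answer the two questions of [5] for this model, in the regimes listed. The form that holds is ESS-II, both at weak disorder and for frozen negative orders. It gains a factor $\gamma^2$ across the infra-red crossover in the first case, and removes a divergent term in the second. For admissible positive orders at fixed disorder, however, ESS cannot improve the rate at which measured exponents converge, because the correction exponent $2-q\gamma^2$ depends on the order.

Several points remain open. The constants in Theorem 1 are not explicit, so it gives no numerical error bound at $q_c=10$. Theorem 2 does not cover negative orders or $q\ge2/\gamma^2-1/2$. All statements concern the continuum model, and so leave aside the ultraviolet crossover of a lattice. It would also be of interest to test at the quantum Hall transition whether the leading infra-red correction to $S_q$ is proportional to $S_{q+1}$.

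## References

[1] R. Benzi, S. Ciliberto, R. Tripiccione, C. Baudet, F. Massaioli and S. Succi, Phys. Rev. E **48**, R29 (1993).

[2] R. Benzi, L. Biferale, S. Ciliberto, M. V. Struglia and R. Tripiccione, Phys. Rev. E **53**, R3025 (1996).

[3] D. Segel, V. L'vov and I. Procaccia, Phys. Rev. Lett. **76**, 1828 (1996).

[4] S. Chakraborty, U. Frisch and S. S. Ray, J. Fluid Mech. **649**, 275 (2010).

[5] L. Moriconi, *Extended self-similarity in the two-dimensional metal-insulator transition*, arXiv:cond-mat/0305085.

[6] L. Moriconi, A. L. C. Pereira and P. A. Schulz, *Hidden scaling in the quantum Hall metal-insulator transition*, arXiv:cond-mat/0307736.

[7] A. W. W. Ludwig, M. P. A. Fisher, R. Shankar and G. Grinstein, Phys. Rev. B **50**, 7526 (1994).

[8] H. E. Castillo, C. de C. Chamon, E. Fradkin, P. M. Goldbart and C. Mudry, Phys. Rev. B **56**, 10668 (1997).

[9] F. Bertacco, *Multifractal analysis of Gaussian multiplicative chaos and applications*, Electron. J. Probab. **28** (2023).

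[10] D. Carpentier and P. Le Doussal, Phys. Rev. E **63**, 026110 (2001).

[11] Y. V. Fyodorov, J. Stat. Mech. P07022 (2009).

[12] E. Bacry, A. Kozhemyak and J.-F. Muzy, Quant. Finance **13**, 795 (2013); D. Ostrovsky, arXiv:1609.09387.

[13] I. I. Kogan, C. Mudry and A. M. Tsvelik, Phys. Rev. Lett. **77**, 707 (1996).

[14] A. Kupiainen, R. Rhodes and V. Vargas, arXiv:1512.01802, and Ann. of Math. **191**, 81 (2020); G. Baverez and M. D. Wong, arXiv:1807.10207.

[15] T. Madaule, R. Rhodes and V. Vargas, *Glassy phase and freezing of log-correlated Gaussian potentials*, arXiv:1310.5574, Theorem 2.2 and Corollary 2.3.

[16] M. D. Wong, *Power variations of critical Gaussian multiplicative chaos and their spectral applications*, arXiv:2609.35681.

[17] J. Junnila, E. Saksman and C. Webb, *Decompositions of log-correlated fields with applications*, arXiv:1808.06838.

[18] N. Berestycki and E. Powell, *Gaussian free field and Liouville quantum gravity*, arXiv:2404.16642.

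[19] B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, arXiv:1206.1671 and arXiv:1212.0529.

[20] F. David, A. Kupiainen, R. Rhodes and V. Vargas, Commun. Math. Phys. **342**, 869 (2016).

[21] S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997); G. Peccati and M. S. Taqqu, *Wiener Chaos: Moments, Cumulants and Diagrams* (Springer, 2011).

[22] A. Ehrhard, Math. Scand. **53**, 281 (1983); G. Paouris and P. Valettas, Ann. Probab. **46**, 1441 (2018).
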